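\documentclass[reqno, 11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\gs}{\mathsf{S}}
\newcommand{\gain}{\mathsf{M}}
\newcommand{\fibre}{\mathsf{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ch}{\mathsf{e}}
\newcommand{\bigo}{\operatorname{O}}
\newcommand{\littleo}{\operatorname{o}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}

\title[Growth of higher Heisenberg groups]{Natural boundaries for the standard growth series of higher Heisenberg groups}
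\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article determines which Heisenberg groups have rational growth with respect to their standard generators. For every Heisenberg group of dimension at least~$5$, with arbitrary structure constants, the standard growth series is shown to have the unit circle as a natural boundary, and the same holds for direct products involving such a group. Stoll proved transcendence for the usual group of dimension~$5$ by evaluating a volume. Here no volume is evaluated. Instead, it is shown that the expansion of the growth series at~$1$ contains a term of half-integral order, whose coefficient is a non-vanishing average of quadratic Gauss sums. A lower bound for the distance from the growth function to any real quasi-polynomial also follows.
\end{abstract}
\maketitle

\section{Introduction}

The growth series of a group records the sizes of the spheres in a Cayley graph, and the question of when it is rational has been studied for over forty years. For a group $G$ with a given finite generating set and word length $|\cdot|$, the series is
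\[
\gs_G(z)=\sum_{g\in G}z^{|g|}=(1-z)\sum_{R\geq 0}\beta_G(R)z^R,
\]
where $\beta_G(R)=|\{g\in G:|g|\leq R\}|$. It is rational for every generating set if $G$ is hyperbolic~\cite{Cannon} or virtually abelian~\cite{Benson83}. For the Heisenberg group of dimension~$3$, rationality was proved for the standard generators by Benson~\cite{Benson87} and Shapiro~\cite{Shapiro}, and for all generating sets by Duchin and Shapiro~\cite{DS}.

The groups considered here are the following. Let $\bd=(d_1,\dots,d_n)$ be a vector of positive integers with greatest common divisor~$1$. The \emph{Heisenberg group} $H(\bd)$ of \emph{rank}~$n$ is the set $\mathbb{Z}^n\times\mathbb{Z}^n\times\mathbb{Z}$ with multiplication
\[
(x,y,t)(x',y',t')=\Big(x+x',\,y+y',\,t+t'+\sum_{i}d_ix_iy_i'\Big).
\]
Its \emph{standard generators} are $a_i=(e_i,0,0)$ and $b_i=(0,e_i,0)$, together with their inverses, where $e_1,\dots,e_n$ is the usual basis of~$\mathbb{Z}^n$. The case $\bd=(1,\dots,1)$ is the familiar group $H_n$ of dimension $2n+1$. By the normal form for integral alternating forms, every finitely generated nilpotent group with infinite cyclic commutator subgroup and torsion-free abelianization is isomorphic to some $H(\bd)\times\mathbb{Z}^m$.

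Stoll~\cite{Stoll96} discovered that when $n\geq 2$, such a group has one generating set with rational growth and another with transcendental growth. For $H_2$, the standard generators are of the second kind. This is because
\[
\lim_{R\rightarrow\infty}\frac{\beta_{H_2}(R)}{R^{6}}=\frac{6027+2\log 2}{65610}
\]
is a transcendental number. The limit is the volume of a Carnot--Carath\'eodory ball~\cite{Pansu}, so the method requires this volume to be evaluated and its arithmetic nature to be known. Transcendence for the standard generators in higher rank is occasionally attributed to~\cite{Stoll96}, as in~\cite[A396032]{OEIS}. However, the general theorem there asserts only the existence of a suitable generating set, and we know of no proof for the standard one when $n\geq 3$. Duchin and Shapiro~\cite{DS} describe $H_2$, with small variations, as the only known example having both behaviours. Among their open questions, they ask about the scope of rational growth for nilpotent groups, and about when it can be ruled out for standard generators. Our first result answers this for the whole class above, and for its direct products.

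\begin{theorem}\label{classification_theorem}
Let $G$ be a direct product of finitely many Heisenberg groups and copies of~$\mathbb{Z}$, generated by the standard generators of the factors. If every Heisenberg factor has rank~$1$, then $\gs_G$ is rational. Otherwise, $\gs_G$ has the unit circle as a natural boundary, and so is neither algebraic nor holonomic. In particular, the latter conclusion holds for $H_n$ whenever $n\geq 2$.
\end{theorem}

The P\'olya--Carlson theorem~\cite{Carlson} states that a power series with integer coefficients and radius of convergence~$1$ is either rational or has the unit circle as a natural boundary. It is therefore enough to find an obstruction to rationality. The obstruction used here lies well below the leading term, and below the error $\bigo(R^{2n+1})$ in the general asymptotic formula for $\beta_G(R)$ given in~\cite{Stoll98}.

\begin{theorem}\label{expansion_theorem}
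Let $G=H(\bd)$ have rank $n\geq 2$. For the standard generators, there are real constants $c_0>0$, $c_1$, $c_2$ and $\kappa>0$ such that, as $\tau\rightarrow 0^+$,
\begin{equation}\label{main_expansion}
\gs_G(e^{-\tau})=\tau^{-2n-2}\big(c_0+c_1\tau+c_2\tau^2-\kappa\tau^{5/2}+\littleo(\tau^{5/2})\big).
\end{equation}
\end{theorem}

This appears to be new even for $H_2$. It shows that the failure of rationality is not caused solely by the value of a constant: the growth function stays away from every quasi-polynomial, whatever real coefficients are allowed (Corollary~\ref{distance_corollary}).

The description of balls from which we start is essentially known. Word length in $H_1$ was determined by Blach\`ere~\cite{Blachere}, and the competition between coordinate planes underlies Stoll's volume calculation. Gauss sums are familiar from the problem of counting lattice points under a parabola~\cite{Popov}. We also mention that Vandeputte~\cite{Vandeputte} has recently proved transcendence for a different series attached to the groups $H_n$, namely the conjugacy growth series.

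Section~\ref{ball_section} reduces the count of elements in a ball to a sum of maxima of $n$ piecewise quadratic functions. In Section~\ref{comparison_section}, this sum is compared with an integral, to a precision at which Gauss sums appear. These are averaged in Section~\ref{gauss_section}, where both theorems are proved. Some questions left open are collected at the end.

\section{Lattice paths and the size of balls}\label{ball_section}

A word in the standard generators traces a lattice path from the origin in each of the $n$ planes with coordinates $(x_i,y_i)$. The length of the word is the sum of the lengths of the paths. The element it represents is determined by their endpoints and by the central coordinate $t=\sum_i d_i\int x_i\,dy_i$.

For $v=(x,y)\in\mathbb{Z}^2$, write
\[
|v|=|x|+|y|,\qquad q=\min(|x|,|y|),\qquad h=\big||x|-|y|\big|,
\]
so that $|v|=2q+h$. For an integer $s\geq 0$, define
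\begin{equation}\label{gain_formula}
\gamma_s(v)=\max_{0\leq j\leq s}(|x|+j)(|y|+s-j)-|xy|
=s(q+h)+\left\lfloor\frac{(s-h)_+^2}{4}\right\rfloor,
\end{equation}
where $r_+=\max(r,0)$. The second expression is obtained by making the two factors as nearly equal as possible. It shows that $\gamma_s(v)$ is a non-decreasing convex function of $s$, with $\gamma_0(v)=0$.

\begin{lemma}\label{interval_lemma}
The values of $\int x\,dy$ on lattice paths of length $|v|+2s$ from the origin to $v=(x,y)$ are precisely the integers in the interval
\[
I_s(v)=\big[\min(0,xy)-\gamma_s(v),\ \max(0,xy)+\gamma_s(v)\big].
\]
\end{lemma}

\begin{proof}
After reflecting in the axes, we may assume that $x,y\geq 0$. Suppose a path has $j$ steps to the left and $s-j$ steps down. Its first coordinate ranges over an interval $[-j',x+j'']$ with $j',j''\geq 0$ and $j'+j''\leq j$. Hence the integral is at most
\[
(x+j'')(y+s-j)+j'(s-j)\leq(x+j)(y+s-j).
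\]
The word $b^{-(s-j)}a^{x+j}b^{y+s-j}a^{-j}$ attains this bound, so the largest value is $xy+\gamma_s(v)$. Reversing the order of the letters changes a value $t$ to $xy-t$, so the smallest is $-\gamma_s(v)$. Finally, a word can be reversed by transpositions of adjacent letters, and each of these changes the value by at most~$1$.
\end{proof}

For $\bv=(v_1,\dots,v_n)\in(\mathbb{Z}^2)^n$, put $|\bv|=\sum_i|v_i|$. An \emph{allocation} of $s$ is an expression $s=s_1+\dots+s_n$ in non-negative integers, and its \emph{value} is $\sum_id_i\gamma_{s_i}(v_i)$. By convexity, the largest value is
\[
\gain(\bv,s)=\max_{i}d_i\gamma_s(v_i).
\]
Regard each $I_s(v)$ as a set of integers, and let $\fibre(\bv,s)$ be the cardinality of the union, over all allocations of $s$, of the sumsets $\sum_id_iI_{s_i}(v_i)$. By Lemma~\ref{interval_lemma}, this is the number of elements lying over $\bv$ in the ball of radius $|\bv|+2s$, and also in that of radius $|\bv|+2s+1$. Therefore, for $G=H(\bd)$,
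\begin{equation}\label{series_formula}
\gs_G(z)=(1-z^2)\sum_{s\geq 0}\sum_{\bv}\fibre(\bv,s)z^{|\bv|+2s}.
\end{equation}
The sumsets have a common midpoint, which suggests writing
\begin{equation}\label{fibre_formula}
\fibre(\bv,s)=\sum_id_i|x_iy_i|+2\gain(\bv,s)+\rho(\bv,s).
\end{equation}
Then $\rho\leq 1$, and for $H_n$ the remainder $\rho$ is identically~$1$.

\begin{example}\label{small_example}
For $H_2$, the contributions of the three terms in~(\ref{fibre_formula}) to small balls are shown in Table~\ref{small_table}. The totals agree with the sphere sizes $1,8,40,168,546$ listed in~\cite[A396031]{OEIS}.
\begin{table}[h]
\caption{Small balls in $H_2$.\label{small_table}}
\begin{tabular}{l|rrrrr}
$R$ & 0 & 1 & 2 & 3 & 4\\
\hline
$\sum_i|x_iy_i|$ & 0 & 0 & 8 & 72 & 344\\
$2\gain$ & 0 & 0 & 0 & 16 & 98\\
$\rho$ & 1 & 9 & 41 & 129 & 321\\
\hline
$\beta_{H_2}(R)$ & 1 & 9 & 49 & 217 & 763
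\end{tabular}
\end{table}
\end{example}

From now on $n\geq 2$, and implied constants may depend on~$\bd$. The next lemma is trivial for $H_n$. In general, it accounts for gaps in the sumsets.

\begin{lemma}\label{remainder_lemma}
There is a constant $b$ such that, as $\tau\rightarrow 0^+$,
\[
\sum_{s\geq 0}\sum_{\bv}\rho(\bv,s)e^{-\tau(|\bv|+2s)}=b\tau^{-2n-1}+\bigo\big(\tau^{-2n}\log(1/\tau)\big).
\]
\end{lemma}

\begin{proof}
By partial summation, it suffices to show that the sum of $\rho(\bv,s)$ over $|\bv|+2s\leq R$ is a constant multiple of $R^{2n+1}$, up to $\bigo(R^{2n}\log R)$. We use Davenport's theorem~\cite{Davenport}, in the form that the dilate by $R$ of a bounded semialgebraic set $\Omega\subset\mathbb{R}^m$ contains $\operatorname{vol}(\Omega)R^m+\bigo(R^{m-1})$ lattice points.

There are constants $C\geq K\geq 1$ with the following property. Take any non-empty subfamily of the $d_i$, with greatest common divisor $\delta$, and intervals of integers $J_i$ of length at least~$C$. Then $\sum d_iJ_i$ contains every multiple of $\delta$ that lies between its extremes and at distance at least $K$ from both. An integer nearer than this to an extreme belongs to the sumset exactly when its distance from that extreme lies in the semigroup generated by the subfamily. For the first assertion, approximate the target using points a fixed distance inside the $J_i$, and correct the bounded error by B\'ezout's identity. The second holds because $C\geq K$.

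Call $v_i$ \emph{thick} if $|x_iy_i|\geq C$. There are three cases.

First suppose every $v_i$ is thick, so that $\rho=\bigo(1)$. If $s\geq 1$ and the numbers $d_i\gamma_s(v_i)$ differ pairwise by at least $Ks$, then the inequality $\gamma_{s_i}\leq(s_i/s)\gamma_s$ shows that every allocation except the best has value at most $\gain-K$. The sumset of the best allocation then contains all the others, and $\rho$ equals a constant depending only on~$\bd$. By~(\ref{gain_formula}), $\gamma_s$ increases by $s$ when $q$ increases by~$1$ and $h$ is fixed. Hence only $\bigo(R^{2n})$ pairs $(\bv,s)$ fail the stated condition, and this case gives a sum of the required form.

Next suppose that one vector, say $v_1$, lies on an axis with $|v_1|\geq C$, and that the others are thick. Put $\delta=\gcd(d_2,\dots,d_n)$. For $s=0$,
\[
\rho=-(1-1/\delta)\sum_id_i|x_iy_i|+\bigo(1),
\]
and summing this over the $2n-1$ free coordinates gives the required form. For $s\geq 1$, let $M_0$ and $M_1$ be the largest values of allocations with $s_1=0$ and $s_1\geq 1$ respectively. Up to bounded errors, allocations of the first kind give the multiples of $\delta$ in an interval, and those of the second kind give all integers in a concentric interval. Thus
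\[
\rho=-2(1-1/\delta)(M_0-M_1)_++\bigo(1).
\]
By convexity,
\[
M_0=\max_{i\geq 2}d_i\gamma_s(v_i),\qquad
M_1=\max\Big(d_1\gamma_s(v_1),\ d_1|v_1|+\max_{i\geq 2}d_i\gamma_{s-1}(v_i)\Big),
\]
and so $\rho=\bigo(R)$. Suppose the numbers $d_i\gamma_s(v_i)$ differ pairwise by more than a large constant multiple of $R$, and that the largest has index~$i$. Then $(M_0-M_1)_+$ vanishes if $i=1$, and otherwise equals
\[
\Big(d_i\big(q_i+h_i+\tfrac12(s-h_i)_+\big)-d_1|v_1|\Big)_++\bigo(1).
\]
Of any two of the vectors at least one is thick, and varying its parameter $q$ shows that the separation condition fails for only $\bigo(\sum_{s\leq R}R^{2n-1}/s)$ pairs $(\bv,s)$. These contribute $\bigo(R^{2n}\log R)$. For the other pairs, the index $i$ is unchanged if the floor is removed from~(\ref{gain_formula}). So, up to an admissible error, we are summing a homogeneous semialgebraic function of degree~$1$ in $2n$ variables, bounded on bounded sets. Davenport's theorem applies to the region under its graph.

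There remain $\bigo(R^{2n-2})$ vectors $\bv$. Fix $s_0$ with $\lfloor s_0^2/4\rfloor\geq C$. If $s\geq ns_0$, there is an allocation with all $s_i\geq s_0$ and value $\gain-\bigo(R)$, so $\rho=\bigo(R)$. If $s<ns_0$, then $\rho=\bigo(R^2)$. The total from this case is $\bigo(R^{2n})$.
\end{proof}

\section{Comparison with a continuous model}\label{comparison_section}

We now study the middle term of~(\ref{fibre_formula}). Throughout this section,
\[
0<\tau<1/2,\qquad s\geq 1,\qquad \sigma=s\tau.
\]
The notation $\bigo^*(X)$ means $\bigo((1+\sigma)^CX)$ for a constant $C$, uniformly in $s$ and~$\tau$. A function of $\sigma>0$ alone is called \emph{tame} if it is locally Lipschitz, and both it and its derivative are $\bigo^*(1)$. Write $\ch(x)=e^{2\pi ix}$ and $\psi(x)=x-\lfloor x\rfloor-\frac12$, and let $\var$ denote total variation.

Let $\lambda$ be the measure with mass $\tau/2$ at $0$ and mass $\tau$ at each of $\tau,2\tau,\dots$. For integrable functions on $[0,\infty)$ that decay at infinity along with their derivatives, the trapezium rule gives
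\begin{equation}\label{trapezium}
\int f\,d\lambda-\int_0^\infty f=
\begin{cases}
\bigo(\tau\var f),\\
\bigo(\tau^2\var f'),\\
-\tfrac{1}{12}\tau^2f'(0)+\bigo\big(\tau^3\int|f'''|\big).
\end{cases}
\end{equation}
The second estimate requires $f$ to be absolutely continuous. The third requires $f'$ to be continuous and $f''$ to be Lipschitz between consecutive atoms of~$\lambda$. Jumps of $f''$ at the atoms are permitted, since the estimate is obtained by adding the Euler--Maclaurin formulae for the individual intervals.

Choose $v\in\mathbb{Z}^2$ at random with probability $e^{-\tau|v|}\tanh^2(\tau/2)$, and let $v_1,\dots,v_n$ be independent copies of~$v$. Put $Q=\tau q$ and $U=\tau h$. The number of vectors with parameters $(q,h)$ is $8$, $4$ or $1$, according as neither, one or both of the parameters vanish. Hence
\begin{equation}\label{discrete_law}
\E f(Q,U)=c_\tau\left(\iint 2e^{-2p-u}f(p,u)\,d\lambda(p)\,d\lambda(u)-\frac{\tau^2}{4}f(0,0)\right),
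\end{equation}
where $c_\tau=4\tau^{-2}\tanh^2(\tau/2)=1-\tau^2/6+\bigo(\tau^4)$. Define
\[
k(u)=k_\sigma(u)=u+\frac{(\sigma-u)_+^2}{4\sigma}\qquad(u\geq 0).
\]
Then $k'$ is continuous and increases from $\frac12$ to~$1$, and $0\leq\partial k/\partial\sigma\leq\frac14$. By~(\ref{gain_formula}),
\begin{equation}\label{scaled_gain}
Y:=\frac{\tau^2\gamma_s(v)}{\sigma}=Q+k(U)-\frac{\tau^2}{4\sigma}\chi(U),
\end{equation}
where $\chi(u)=1$ if $(\sigma-u)/\tau$ is a positive odd integer, and $\chi(u)=0$ otherwise.

The continuous analogue of $Y$ is $Y^\circ=Q^\circ+k(U^\circ)$, where $(Q^\circ,U^\circ)$ has density $2e^{-2p-u}$ on $[0,\infty)^2$. Its distribution function $F=F_\sigma$ satisfies
\begin{equation}\label{continuous_tail}
1-F(\eta)=\int_0^\infty e^{-u-2(\eta-k(u))_+}\,du.
\end{equation}
Set $D(\eta)=\prob(Y\leq\eta)-F(\eta)$, and write $F_i(\eta)=F(\eta/d_i)$ and $D_i(\eta)=D(\eta/d_i)$. By independence,
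\begin{equation}\label{expected_maximum}
\E\,\gain(\bv,s)=\frac{\sigma}{\tau^2}\int_0^\infty\Big(1-\prod_i(F_i+D_i)\Big)\,d\eta.
\end{equation}
We expand the product, and treat the terms of degree $0$, $1$ and $2$ in the $D_i$ in turn.

\begin{lemma}\label{continuous_lemma}
With the notation above,
\begin{enumerate}
\item $F'$ is bounded and Lipschitz, and $F_\sigma(\eta)$ is Lipschitz in $\sigma$, all with absolute constants;
\item the function $m(\sigma)=\int_0^\infty(1-\prod_iF_i)\,d\eta$ extends smoothly to $[0,\infty)$, and it and each of its derivatives are $\bigo^*(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F'(\eta)=2\big(\prob(k(U^\circ)\leq\eta)-F(\eta)\big)$, and $k(U^\circ)$ has density at most~$2$. Together with~(\ref{continuous_tail}) and the bound on $\partial k/\partial\sigma$, this proves (1).

For $\theta\geq 0$, let $u_\theta$ be the least $u\geq 0$ with $k_1(u)\geq\theta$. Since $k_\sigma(\sigma u)=\sigma k_1(u)$,
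\[
1-F_\sigma(\sigma\theta)=e^{-\sigma u_\theta}+\sigma\int_0^{u_\theta}e^{-\sigma(u+2\theta-2k_1(u))}\,du.
\]
This is smooth in $\sigma\geq 0$, with derivatives $\bigo^*(1)$ uniformly for bounded~$\theta$. For $\theta\geq 1$ and $\xi\geq 0$, the differential equation for $F$ gives
\[
1-F_\sigma(\sigma\theta+\xi)=2e^{-\sigma\theta-\xi}+e^{-2\xi}\big(1-F_\sigma(\sigma\theta)-2e^{-\sigma\theta}\big).
\]
Now let $d_*=\max_id_i$, and split the integral defining $m$ at $\sigma d_*$. Substituting $\eta=\sigma\theta$ in the first part and $\eta=\sigma d_*+\xi$ in the second, we obtain (2) by differentiating under the integral signs.
\end{proof}

To describe $D$, put
\[
\phi_\eta(u)=\begin{cases}e^{-u-2(\eta-k(u))}&\mbox{if }k(u)\leq\eta,\\ 0&\mbox{otherwise,}\end{cases}
\qquad\quad
\omega(\eta)=e^{-(\eta-\sigma)_+/2}.
\]
Since $k(u)\leq u+\sigma$, the integrand in~(\ref{continuous_tail}) is at most $e^{-u/2}\omega(\eta)$. The same bound therefore holds for $\phi_\eta(u)$. It follows from the properties of $k'$ that, as functions of $u$, both $\phi_\eta$ and the derivative of that integrand have total variation $\bigo(\omega(\eta))$. Note also that $\int_0^\infty\omega=\sigma+2$.

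\begin{lemma}\label{sawtooth_lemma}
Let
\[
\Delta(\eta)=-2\tau\int\phi_\eta(u)\,\psi\Big(\frac{\eta-k(u)}{\tau}\Big)\,d\lambda(u).
\]
Then $\Delta=\bigo(\tau\omega)$, $D=\bigo(\tau)$ and $\int_0^\infty|D-\Delta|=\bigo^*(\tau^2)$.
\end{lemma}

\begin{proof}
The bound on $\Delta$ is immediate. Summing a geometric series gives
\[
\int_{p>t}2e^{-2p}\,d\lambda(p)=\frac{\tau}{\sinh\tau}\,e^{-2t+2\tau\psi(t/\tau)}
=e^{-2t}\big(1+2\tau\psi(t/\tau)+\bigo(\tau^2)\big)
\]
for $t\geq 0$, whilst for $t<0$ the integral is $1+\bigo(\tau^2)$. Let $Y'=Q+k(U)$. Taking $t=\eta-k(u)$ and using~(\ref{discrete_law}), we find
\[
\prob(Y'>\eta)=\int e^{-u-2(\eta-k(u))_+}\,d\lambda(u)-\Delta(\eta)+\bigo(\tau^2\omega(\eta)).
\]
The second estimate in~(\ref{trapezium}) now gives
\[
\prob(Y'\leq\eta)=F(\eta)+\Delta(\eta)+\bigo(\tau^2\omega(\eta)).
\]
Since $0\leq Y'-Y\leq\tau/4$ and $F$ is Lipschitz, $D=\bigo(\tau)$. Finally, the $L^1$ distance between the distribution functions of $Y$ and $Y'$ is
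\[
\E(Y'-Y)\leq\frac{\tau^2}{4\sigma}\,\prob(U<\sigma)=\bigo(\tau^2).\qedhere
\]
\end{proof}

The terms that are linear in $D$ do not detect its oscillation.

\begin{lemma}\label{linear_lemma}
For each $i$ there is a tame function $a$ such that
\[
\sigma\int_0^\infty D_i\prod_{l\neq i}F_l\,d\eta=\tau^2a(\sigma)+\bigo^*(\tau^3).
\]
\end{lemma}

\begin{proof}
Let $\Phi(y)=\int_0^{d_iy}\prod_{l\neq i}F_l\,d\eta$, so that the integral in the statement equals $\E\Phi(Y^\circ)-\E\Phi(Y)$. By Lemma~\ref{continuous_lemma}, $\Phi'$ and $\Phi''$ are bounded and $\Phi''$ is Lipschitz. Moreover, $\Phi(y)$ and $\Phi'(y)$ are Lipschitz in $\sigma$, with constants $\bigo(y)$ and $\bigo(1)$. Put
\[
f(p,u)=2e^{-2p-u}\Phi(p+k(u)).
\]
The function $k''$ equals $1/(2\sigma)$ on $(0,\sigma)$ and vanishes beyond~$\sigma$. Its integral is $\frac12$, and its only jump is at an atom of~$\lambda$. So the third estimate in~(\ref{trapezium}) applies in the variable $u$, with $\int|\partial_u^3f|\,du=\bigo^*(e^{-p})$. Next, in the variable $p$, apply the third estimate to $\int f\,du$ and the first estimate to $\partial_uf(p,0)$. This gives
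\[
\iint f\,d\lambda\,d\lambda=\E\Phi(Y^\circ)-\frac{\tau^2}{12}a_1(\sigma)+\bigo^*(\tau^3),
\]
where
\[
a_1(\sigma)=\int_0^\infty e^{-2p}(\Phi'-2\Phi)(p+\tfrac{\sigma}{4})\,dp+\int_0^\infty 2e^{-u}(\Phi'-2\Phi)(k(u))\,du.
\]

Now restore the last term of~(\ref{scaled_gain}). By Taylor's theorem and the bound $\lambda([0,\sigma))\leq\sigma$, the double integral changes by
\[
-\frac{\tau^2}{4\sigma}\iint 2e^{-2p-u}\chi(u)\Phi'(p+k(u))\,d\lambda\,d\lambda+\bigo(\tau^4/\sigma).
\]
As $\chi$ selects alternate atoms in $[0,\sigma)$, the integral here is $\frac12a_2(\sigma)+\bigo(\tau)$, where $a_2(\sigma)=\E\big(\Phi'(Y^\circ)1_{U^\circ<\sigma}\big)$. Allowing for the factor $c_\tau$ and the correction at the origin in~(\ref{discrete_law}), we arrive at
\[
\sigma\big(\E\Phi(Y^\circ)-\E\Phi(Y)\big)
=\tau^2\Big(\frac{\sigma a_1}{12}+\frac{a_2}{8}+\frac{\sigma\,\E\Phi(Y^\circ)}{6}+\frac{\sigma\Phi(\sigma/4)}{4}\Big)+\bigo^*(\tau^3).
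\]
The expression in brackets is tame, by the Lipschitz bounds for $k$, $\Phi$ and~$\Phi'$.
\end{proof}

The quadratic terms require a little more notation. For $i\neq l$, let
\[
\alpha_{il}=\frac{d_i}{\gcd(d_i,d_l)},\qquad W_{il}=\prod_{r\neq i,l}F_r,\qquad A(\eta)=(e^{-\eta}-e^{\sigma-2\eta})_+,
\]
and for $0\leq t\leq 1$, define
\begin{equation}\label{weight_definition}
w_{il}(\sigma,t)=\int_0^\infty W_{il}(\eta)\,A(\eta/d_l)\,\phi_{\eta/d_i}(\sigma-\sigma t)\,d\eta.
\end{equation}
The integrand is non-negative, and is positive for large $\eta$, so $w_{il}>0$. The substitution $\eta=d_i(k(\sigma-\sigma t)+\xi)$ shows that $w_{il}$ is bounded, continuous, and Lipschitz in $t$ with constant $\bigo^*(1)$. For such a weight $w$ and an integer $j\geq 1$, consider the Gauss sum
\[
T_j(w)=\sum_{r=0}^{s}w(\sigma,r/s)\,\ch\Big(\frac{jr^2}{4s}\Big).
\]
Van der Corput's second derivative test~\cite[Th.~5.9]{Titchmarsh} and the trivial bound give, for any interval $J\subset[0,s]$,
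\begin{equation}\label{gauss_bound}
\sum_{r\in J}\ch\Big(\frac{jr^2}{4s}\Big)=\bigo\big(\min(\sqrt{js},s)\big).
\end{equation}

\begin{lemma}\label{quadratic_lemma}
For $i\neq l$ there is a tame function $a$ such that
\begin{multline*}
\sigma\int_0^\infty W_{il}D_iD_l\,d\eta=\tau^2a(\sigma)+\bigo^*\big(\tau^3\log(1/\tau)\big)\\
+\frac{2\sigma\tau^3}{\pi^2\alpha_{il}\alpha_{li}}\sum_{j\geq 1}\frac{1}{j^2}\re\big(T_{j\alpha_{il}}(w_{il})+T_{j\alpha_{li}}(w_{li})\big).
\end{multline*}
\end{lemma}

\begin{proof}
Write $W=W_{il}$, $\alpha=\alpha_{il}$ and $\alpha'=\alpha_{li}$. By Lemma~\ref{sawtooth_lemma}, we may replace $D$ by $\Delta$ at a cost of $\bigo^*(\tau^3)$. For fixed $u$ and $u'$, the function
\[
\eta\mapsto\psi\Big(\frac{\eta/d_i-k(u)}{\tau}\Big)\,\psi\Big(\frac{\eta/d_l-k(u')}{\tau}\Big)
\]
has period $d_id_l\tau$. Since $\psi(x)=-\sum_{j\geq 1}\sin(2\pi jx)/(\pi j)$ in $L^2$, its mean is
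\[
\frac{1}{2\pi^2\alpha\alpha'}\sum_{j\geq 1}\frac{1}{j^2}\re\,\ch\Big(\frac{j(\alpha k(u)-\alpha'k(u'))}{\tau}\Big).
\]
It is integrated against $W(\eta)\phi_{\eta/d_i}(u)\phi_{\eta/d_l}(u')$, which has total variation $\bigo(e^{-u-u'})$ in~$\eta$. So it may be replaced by its mean, with error $\bigo(\tau e^{-u-u'})$. Setting
\[
V_j(\eta)=\int\phi_\eta(u)\,\ch(jk(u)/\tau)\,d\lambda(u),
\]
we deduce that $\int WD_iD_l\,d\eta$ equals
\begin{equation}\label{parseval_formula}
\frac{2\tau^2}{\pi^2\alpha\alpha'}\sum_{j\geq 1}\frac{1}{j^2}\int_0^\infty W(\eta)\re\Big(V_{j\alpha}(\eta/d_i)\overline{V_{j\alpha'}(\eta/d_l)}\Big)\,d\eta+\bigo^*(\tau^3).
\end{equation}

At an atom $u>\sigma$, the number $k(u)/\tau$ is an integer, and $\int_\sigma^\infty\phi_\eta(u)\,du=A(\eta)$. At the atom $u=\sigma-r\tau$, where $0\leq r\leq s$, we have $k(u)/\tau\equiv r^2/(4s)$ modulo~$1$. Hence, uniformly in $j$,
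\[
V_j=A+P_j+\bigo(\tau\omega),\qquad\mbox{where }
P_j(\eta)=\tau\sum_{r=0}^s\phi_\eta(\sigma-r\tau)\,\ch\Big(\frac{jr^2}{4s}\Big).
\]
Both $A$ and $P_j$ are $\bigo(\omega)$, so the error here contributes $\bigo^*(\tau^3)$ to~(\ref{parseval_formula}).

The product of the two terms $A$ contributes $\tau^2$ times a tame function. By~(\ref{gauss_bound}) and partial summation, $P_j=\bigo(\tau\omega\min(\sqrt{js},s))$. So the product of the two terms $P$ contributes
\[
\bigo^*\Big(\tau^4\sum_{j\geq 1}\frac{\min(js,s^2)}{j^2}\Big)=\bigo^*(\tau^4s\log 2s)=\bigo^*\big(\tau^3\log(1/\tau)\big).
\]
Finally, by~(\ref{weight_definition}),
\[
\int_0^\infty W(\eta)A(\eta/d_l)P_{j\alpha}(\eta/d_i)\,d\eta=\tau\,T_{j\alpha}(w_{il}),
\]
and the other mixed product is obtained by exchanging $i$ and~$l$.
\end{proof}

\begin{proposition}\label{expectation_proposition}
There is a tame function $a$ such that
\[
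\E\,\gain(\bv,s)=\frac{\sigma m(\sigma)}{\tau^2}+a(\sigma)
-\frac{2\sigma\tau}{\pi^2}\sum_{i\neq l}\sum_{j\geq 1}\frac{\re T_{j\alpha_{il}}(w_{il})}{\alpha_{il}\alpha_{li}\,j^2}
+\bigo^*\Big(\tau\log\frac{1}{\tau}\Big),
\]
where the outer sum is over ordered pairs.
\end{proposition}

\begin{proof}
Expand the product in~(\ref{expected_maximum}). By Lemma~\ref{sawtooth_lemma}, $D=\bigo(\tau)$ and $\int|D|=\bigo^*(\tau)$, so any term containing three or more of the $D_i$ has integral $\bigo^*(\tau^3)$. The term containing none of them gives $m(\sigma)$, and the others are covered by Lemmas~\ref{linear_lemma} and~\ref{quadratic_lemma}.
\end{proof}

\section{Gauss sums and natural boundaries}\label{gauss_section}

The individual sums $T_j(w)$ oscillate as $s$ varies. The point of the next lemma is that everything which survives averaging over $s$ has the same sign. A star on a sum over $0\leq\ell\leq j/2$ indicates that terms with $\ell=0$ or $\ell=j/2$ are halved.

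\begin{lemma}\label{average_lemma}
Let $w$ be one of the weights $w_{il}$. The quantity
\[
\tau^{3/2}\sum_{s\geq 1}\sigma e^{-2\sigma}\re T_j(w),\qquad\mbox{where }\sigma=s\tau,
\]
is $\bigo(\sqrt{j})$ uniformly in $\tau$. As $\tau\rightarrow 0^+$, it converges to
\[
\Lambda_j(w)=\frac{1}{\sqrt{j}}\sideset{}{^*}\sum_{\substack{0\leq\ell\leq j/2\\ j\mid\ell^2}}\ \int_0^\infty\sigma^{3/2}e^{-2\sigma}w(\sigma,2\ell/j)\,d\sigma>0.
\]
\end{lemma}

\begin{proof}
Write the quantity as
\[
\tau\sum_{s\geq 1}\sigma^{3/2}e^{-2\sigma}\,\frac{\re T_j(w)}{\sqrt{s}}.
\]
By~(\ref{gauss_bound}) and partial summation, $T_j(w)/\sqrt{s}=\bigo^*(\sqrt{j})$. This gives the uniform bound. It also shows that, in finding the limit, we may restrict $\sigma$ to a compact subinterval of $(0,\infty)$ and then let that interval grow.

Fix $j$. The truncated Poisson formula~\cite[Lem.~4.7]{Titchmarsh}, combined with partial summation, gives
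\[
T_j(w)=\sum_{-1\leq\ell\leq j/2+1}s\int_0^1w(\sigma,t)\,\ch\big(s(jt^2/4-\ell t)\big)\,dt+\bigo_j(1).
\]
The phase equals $\frac{js}{4}(t-2\ell/j)^2-s\ell^2/j$. Since $w$ is Lipschitz in $t$, the Fresnel integral $\int_{\mathbb{R}}\ch(cx^2)\,dx=\ch(1/8)/\sqrt{2c}$ yields
\[
\frac{T_j(w)}{\sqrt{s}}=\sqrt{\frac{2}{j}}\,\ch(1/8)\sideset{}{^*}\sum_{0\leq\ell\leq j/2}w(\sigma,2\ell/j)\,\ch(-s\ell^2/j)+\littleo(1)
\]
as $s\rightarrow\infty$, uniformly for $\sigma$ in the compact interval. The factor $\ch(-s\ell^2/j)$ is identically~$1$ if $j\mid\ell^2$. Otherwise it is periodic in $s$ with mean zero, and so contributes nothing to the limit of the Riemann sums. As $\sqrt{2}\re\ch(1/8)=1$, the limit is $\Lambda_j(w)$. This is positive because $w>0$ and the term $\ell=0$ is always present.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{expansion_theorem}]
Multiply the formula of Proposition~\ref{expectation_proposition} by $e^{-2\sigma}$ and sum over $s\geq 1$. By Lemma~\ref{continuous_lemma} and the third estimate in~(\ref{trapezium}), applied to $\sigma m(\sigma)e^{-2\sigma}$, the first term gives
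\[
\tau^{-3}\int_0^\infty\sigma m(\sigma)e^{-2\sigma}\,d\sigma-\frac{m(0)}{12\tau}+\bigo(1).
\]
The tame term gives a constant multiple of $\tau^{-1}$, up to $\bigo(1)$, and the error term gives $\bigo(\log(1/\tau))$. Since $\sum_jj^{-3/2}$ converges, Lemma~\ref{average_lemma} may be applied termwise to the Gauss sums. Thus, for constants $b_0>0$ and $b_1$,
\begin{equation}\label{summed_expectation}
\sum_{s\geq 0}e^{-2s\tau}\,\E\,\gain(\bv,s)=b_0\tau^{-3}+b_1\tau^{-1}-\kappa'\tau^{-1/2}+\littleo(\tau^{-1/2}),
\end{equation}
where
\[
\kappa'=\frac{2}{\pi^2}\sum_{i\neq l}\sum_{j\geq 1}\frac{\Lambda_{j\alpha_{il}}(w_{il})}{\alpha_{il}\alpha_{li}\,j^2}>0.
\]

Now substitute~(\ref{fibre_formula}) into~(\ref{series_formula}), with $z=e^{-\tau}$. The term $\sum_id_i|x_iy_i|$ contributes a rational function of $z$, whose expansion in $\tau$ begins with a positive multiple of $\tau^{-2n-2}$. By Lemma~\ref{remainder_lemma}, the term $\rho$ contributes
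\[
2b\tau^{-2n}+\bigo\big(\tau^{-2n+1}\log(1/\tau)\big).
\]
The term $2\gain$ contributes~(\ref{summed_expectation}) multiplied by $2(1-e^{-2\tau})\coth^{2n}(\tau/2)$, a function whose Laurent series begins with $4^{n+1}\tau^{-2n+1}$. Adding the three contributions gives~(\ref{main_expansion}), with $\kappa=4^{n+1}\kappa'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification_theorem}]
Word length in $G$ is the sum of the word lengths in the factors, so $\gs_G$ is the product of their growth series. These are rational for $\mathbb{Z}$ and for $H_1$~\cite{Benson87},~\cite{Shapiro}, which proves the first assertion.

After division by its leading term, the growth series of each factor at $z=e^{-\tau}$ has the form
\[
1+c\tau+c'\tau^2-c''\tau^{5/2}+\littleo(\tau^{5/2}).
\]
Here $c''=0$ for a factor with rational growth, and $c''>0$ for a Heisenberg factor of rank at least~$2$, by Theorem~\ref{expansion_theorem}. When such expansions are multiplied, the constants $c''$ add. So if some factor has rank at least~$2$, then $\gs_G(e^{-\tau})$ is not meromorphic at $\tau=0$, and $\gs_G$ is not rational. Since $G$ is infinite and has polynomial growth, $\gs_G$ has radius of convergence~$1$. Its coefficients are integers, so the P\'olya--Carlson theorem gives the natural boundary. An algebraic or holonomic function has only finitely many singularities, and the remaining assertion follows.
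\end{proof}

The growth function of $H_1$ is within a bounded distance of a polynomial, as noted in~\cite{DS}. In higher rank the situation is quite different.

\begin{corollary}\label{distance_corollary}
Let $G=H(\bd)$ have rank $n\geq 2$. For every quasi-polynomial $P$ with real coefficients,
\[
\limsup_{R\rightarrow\infty}\frac{|\beta_G(R)-P(R)|}{R^{2n-1/2}}>0.
\]
\end{corollary}

\begin{proof}
Otherwise, $\gs_G(e^{-\tau})$ would differ by $\littleo(\tau^{-2n+1/2})$ from a rational function of $e^{-\tau}$, contradicting~(\ref{main_expansion}).
\end{proof}

\begin{example}
For $H_2$ we have $W_{12}=1$, and~(\ref{weight_definition}) evaluates to
\[
w_{12}(\sigma,t)=w_{21}(\sigma,t)=\tfrac{1}{12}\exp\big(-\sigma(2+t-t^2/2)\big).
\]
The constant in Theorem~\ref{expansion_theorem} is therefore
\[
\kappa=\frac{16}{\pi^{3/2}}\sum_{j\geq 1}\ \sideset{}{^*}\sum_{\substack{0\leq\ell\leq j/2\\ j\mid\ell^2}}\Big(4j+2\ell-\frac{2\ell^2}{j}\Big)^{-5/2}\approx 0.062.
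\]
Most of this comes from the terms with $\ell=0$, whose total is $\zeta(5/2)/(4\pi^{3/2})$.
\end{example}

\begin{remark}
The half-integral power comes from the mixed products in~(\ref{parseval_formula}). These correspond to two planes competing for the spare length $2s$, with $h>s$ in one plane and $h\leq s$ in the other. By~(\ref{gain_formula}), the area gained is a multiple of $s$ in the first plane, whilst in the second it is congruent to $\lfloor(s-h)^2/4\rfloor$ modulo~$s$. The constant $\kappa$ measures the bias in these residues. In rank~$1$ there is no competition, and no such term arises.
\end{remark}

\section{Concluding Questions}

\noindent
\begin{enumerate}
\item Duchin and Shapiro~\cite{DS} raise the possibility that free nilpotent groups have rational growth in their standard generators. The present argument does not decide this, since it relies on the exact description of balls in Section~\ref{ball_section}. Does a fractional power occur for the free nilpotent group of class~$2$ on three generators?
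\item Is the constant $c_0$ in Theorem~\ref{expansion_theorem} transcendental for every $H_n$ with $n\geq 3$? This is an instance of a question in~\cite{DS}, and our proof gives no information about it.
\item Theorem~\ref{expansion_theorem} shows that $\beta_G(R)$ contains the term $-\kappa R^{2n-1/2}/\Gamma(2n+\frac12)$ in the sense of Abel means. Does a corresponding asymptotic formula hold without averaging?
\item Which generating sets of $H_n$ give rational growth when $n\geq 2$? In particular, can the failure of rationality always be detected in the expansion at $z=1$?
\end{enumerate}

\end{document}
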